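\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\nn}{\mathsf{n}}
\newcommand{\mm}{\mathsf{m}}
\newcommand{\rr}{\mathsf{r}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[The Landau relations for Beurling numbers]{On the Landau relations for Beurling numbers and their optimal remainders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11N80; Secondary 11M41, 11N37}
\keywords{Beurling generalized numbers; M\"obius function; Landau relations; asymptotic density; optimal remainders; PNT equivalences}

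\begin{abstract}
For the ordinary integers, each of the Landau relations $\sum_{n\le x}\mu(n)=o(x)$ and $\sum_n\mu(n)/n=0$ is as deep as the prime number theorem. We prove that for Beurling numbers both follow from the mere existence of a positive density. When the integer counting function is $ax+O(x\log^{-\gamma}x)$ with $0<\gamma\le1$, we determine the optimal exponent of $\log x$ in their remainders. It exceeds $\gamma/4$ and is asymptotic to $\gamma/4$ as $\gamma\to0$. We also determine all unconditional implications between the Landau relations, positive density, the prime number theorem, and the sharp Mertens relation.
\end{abstract}

\maketitle

\section{Introduction}

The identity $\sum_n\mu(n)/n=0$ was asserted by Euler and proved by von Mangoldt. By the work of Landau, it is elementarily equivalent both to the prime number theorem (PNT) and to the vanishing of the mean value of $\mu$. For Beurling generalized numbers these statements come apart. Their mutual relations have been studied by Diamond and Zhang \cite{dz,dzbook} and by Debruyne and Vindas \cite{dv}, and a recurring problem has been to find out how much regularity a number system needs for its M\"obius function to cancel.

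We show in this article that Euler's identity requires no hypothesis on the primes and no remainder term for the integers. Our main result is quantitative. It gives the exact exponent of cancellation in a range where the PNT, and even the Chebyshev bounds, may fail.

We first fix the terminology. A system of generalized primes \cite{beurling,dzbook} is a real sequence $1<p_1\le p_2\le\dots$ tending to infinity. Its finite products, listed with multiplicity, are the generalized integers $1=n_0<n_1\le n_2\le\dots$. The counting functions of the two sequences are $\pi$ and $N$, and $\mu$ and $\Lambda$ are defined as usual. The PNT is the statement $\pi(x)\sim x/\log x$. The system has \emph{positive density} if
\begin{equation}\label{dens}
N(x)\sim ax\quad\mbox{for some }a>0,
\end{equation}
and it satisfies the \emph{sharp Mertens relation} if, for some constant $c$,
\begin{equation}\label{mert}
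\psi_1(x):=\sum_{n_k\le x}\frac{\Lambda(n_k)}{n_k}=\log x+c+o(1).
\end{equation}
Following \cite{dv}, we call
\begin{equation}\label{bigM}
M(x):=\sum_{n_k\le x}\mu(n_k)=o(x)
\end{equation}
and
\begin{equation}\label{smallm}
m(x):=\sum_{n_k\le x}\frac{\mu(n_k)}{n_k}=o(1)
\end{equation}
the \emph{Landau relations}. The second implies the first, since $M(x)=xm(x)-\int_1^xm(u)\dd u$.

Debruyne and Vindas \cite{dv} proved the converse implication under the condition
\begin{equation}\label{L1}
\int_1^\infty\frac{|N(x)-ax|}{x^2}\dd x<\infty,
\end{equation}
and asked whether it can fail when $N(x)=ax+o(x/\log x)$. The relation \eqref{smallm} has also been derived from \eqref{L1} and a Chebyshev upper bound \cite{ddv}, from Diamond's $L^1$ condition on the primes \cite{ks}, and from \eqref{dens} together with lower bounds for the zeta function \cite{dv2}. The weaker relation \eqref{bigM} was obtained by Debruyne, Maes, and Vindas \cite{dmv} from \eqref{dens} and a Chebyshev upper bound. Each of these sets of hypotheses entails \eqref{dens}, so the next theorem contains all of these results.

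\begin{theorem}\label{th1}
Every generalized number system with positive density satisfies both Landau relations. In particular, $\sum_{k\ge0}\mu(n_k)/n_k=0$.
\end{theorem}

We turn to remainders. The standard scale of hypotheses is Beurling's,
\begin{equation}\label{rem}
N(x)=ax+O\left(\frac{x}{\log^\gamma x}\right),\qquad a>0.
\end{equation}
It yields the PNT precisely when $\gamma>3/2$ \cite{beurling,diamond}. For $\gamma>1$ it yields the Chebyshev bounds \cite{dzbook}, and Zhang \cite{zhang} proved \eqref{bigM} in that range. For $\gamma<1$ the Chebyshev bounds may fail \cite{hall}. To our knowledge, no rate of decay for $M(x)/x$ or $m(x)$ has been known under \eqref{rem} with $\gamma\le1$.

The best exponent is the value of an extremal problem. For a probability measure $\rho$ on $\mathbb{R}/2\pi\mathbb{Z}$, write $\hat\rho(k)=\int\cos k\theta\dd\rho(\theta)$. For $0<\gamma\le1$ we set
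\begin{equation}\label{kappa}
\kappa(\gamma)=\inf\left\{1+\hat\rho(1)+b:\ b\ge0,\ \ \hat\rho(k)\le1-\gamma+b\ \mbox{ for all }k\ge1\right\},
\end{equation}
the infimum being taken over pairs $(\rho,b)$. We shall see that
\begin{equation}\label{kbounds}
\frac\gamma4<1-\sqrt{1-\frac\gamma2}\le\kappa(\gamma)\le\min\left\{\frac\gamma2,\ 1-(1-\gamma)^{1/4}\right\}.
\end{equation}

\begin{theorem}\label{th2}
Let $0<\gamma\le1$.
\begin{itemize}
\item[(i)] If \eqref{rem} holds, then for every $\eps>0$
\[
\frac{|M(x)|}{x}+|m(x)|\ll(\log x)^{-\kappa(\gamma)+\eps}.
\]
\item[(ii)] For every $\kappa'>\kappa(\gamma)$ there is a sequence of generalized primes which satisfies \eqref{rem}, and even \eqref{mert}, but for which neither $M(x)/x$ nor $m(x)$ is $O(\log^{-\kappa'}x)$.
\end{itemize}
\end{theorem}

By \eqref{kbounds} we have $\kappa(\gamma)=\gamma/4+O(\gamma^2)$, and we obtain a fourth root law.

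\begin{corollary}
If \eqref{rem} holds with $0<\gamma\le1$, then $M(x)\ll x\log^{-\gamma/4}x$ and $m(x)\ll\log^{-\gamma/4}x$. This statement becomes false if $1/4$ is replaced by any larger constant.
\end{corollary}

For the equivalence of the two Landau relations, not even a density is needed. The following theorem gives a negative answer to the question from \cite{dv} in a strong form.

\begin{theorem}\label{th3}
If $x\ll N(x)\ll x$, then $m(x)=O(1)$, and \eqref{bigM} is equivalent to \eqref{smallm}.
\end{theorem}

Vindas \cite{vindas} has recently shown that the PNT does not imply \eqref{bigM}. The sharp Mertens relation behaves differently, and this lets us complete the picture.

\begin{theorem}\label{th4}
For every generalized number system,
\[
\mathrm{PNT}\ \Longleftarrow\ \eqref{mert}\ \Longrightarrow\ \eqref{dens}\ \Longrightarrow\ \eqref{smallm}\ \Longrightarrow\ \eqref{bigM}.
\]
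Apart from the compositions of these arrows, no implication between two of the five statements holds unconditionally.
\end{theorem}

The proofs rely on the positivity of the prime measure in place of a Chebyshev bound. Section \ref{sec2} collects the tools, among them a mean value form of the classical 3-4-1 inequality. Theorems \ref{th1} and \ref{th3} are proved in Section \ref{sec3}. The upper bound in Theorem \ref{th2} occupies Section \ref{sec4}, where the key step is an estimate for sums of $1/|\zeta|$ over well-spaced points. Section \ref{sec5} treats the sharp Mertens relation, and Section \ref{sec6} contains the examples.

\section{Analytic tools}\label{sec2}

Our positive results hold for number systems in the wider sense of \cite{beurling,dzbook}. Such a system is given by a non-decreasing right continuous function $\Pi$ on $[1,\infty)$ with $\Pi(1)=0$. In the discrete case $\Pi(x)=\sum_j\pi(x^{1/j})/j$. We pass to the variable $u=\log x$ and introduce the measures
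\[
\mathrm{d}\nu(u)=e^{-u}\mathrm{d}\Pi(e^u),\qquad \nn=\exp^*(\nu),\qquad \mm=\exp^*(-\nu)
\]
on $[0,\infty)$, where $\exp^*$ is the exponential series for additive convolution. Thus $|\mm|\le\nn$ and $\psi_1(e^y)=\int_0^yu\dd\nu(u)$. Let $H$ be the indicator function of $[0,\infty)$ and $\omega(u)=e^{-u}H(u)$. Then $N$, $M$, and $m$ are given by
\[
e^{-y}N(e^y)=(\nn*\omega)(y),\qquad e^{-y}M(e^y)=(\mm*\omega)(y),\qquad m(e^y)=(\mm*H)(y).
\]

We write $\LL$ for the Laplace transform, $s=\sigma+it$, and $\hat\lambda(t)=\int e^{-itu}\dd\lambda(u)$ for a finite measure $\lambda$ on the line. It is convenient to move the pole of the zeta function to the origin, so we put
\[
Z(s)=\zeta(1+s)=e^{\LL\nu(s)},\qquad F(s)=\frac1{Z(s)},\qquad P(s)=\int_0^\infty ue^{-su}\dd\nu(u).
\]
Under each of our hypotheses the integrals converge for $\sigma>0$, and $Z=\LL\nn$, $F=\LL\mm$, $F'=PF$. If $E(y)=e^{-y}N(e^y)-aH(y)$ and $\EE=\LL E$, then
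\begin{equation}\label{ZE}
Z(s)=(s+1)\left(\frac as+\EE(s)\right).
\end{equation}
For $0<\sigma\le\beta$, the measure $\nu_{\sigma,\beta}=(e^{-\sigma u}-e^{-\beta u})\nu$ is non-negative and
\begin{equation}\label{ratio}
\exp\hat\nu_{\sigma,\beta}(t)=\frac{Z(\sigma+it)}{Z(\beta+it)}.
\end{equation}
Implied constants may depend on the number system and on $\eps$. The latter denotes an arbitrarily small positive number, not necessarily the same at each occurrence.

\begin{lemma}\label{basic}
Suppose that $N(x)\asymp x$. For $0<\sigma\le1$ we have
\[
Z(\sigma)\asymp\frac1\sigma,\qquad \sigma\ll|Z(s)|\ll\frac1\sigma,\qquad P(s)\ll\frac1\sigma,\qquad F(s)\ll\frac{|s|^2}{\sigma}.
\]
Moreover, $|Z(\sigma+it)|\asymp_C|Z(\sigma+it')|$ if $|t-t'|\le C\sigma$ or if $\sigma=1$.
\end{lemma}

\begin{proof}
The first estimate follows from $Z(\sigma)=(1+\sigma)\int_0^\infty e^{-(1+\sigma)y}N(e^y)\dd y$, and the second from $|Z(s)|^{\pm1}\le Z(\sigma)$. Since $P$ decreases on the positive axis,
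\[
\tfrac12\sigma|P(s)|\le\tfrac12\sigma P(\sigma)\le\log\frac{Z(\sigma/2)}{Z(\sigma)}\ll1.
\]
As $P=-Z'/Z$, this also proves the last assertion. Finally, let $\beta=\min(1,|s|)$. Then $|F(\beta+it)|\asymp\beta$, and \eqref{ratio} gives $|F(s)|\le|F(\beta+it)|Z(\sigma)/Z(\beta)\ll\beta^2/\sigma$.
\end{proof}

The next lemma is the familiar majorant principle, see \cite[Chap.~7]{montgomery}.

\begin{lemma}\label{major}
Let $I$ be an interval of length $\ell$ and let $\lambda\ge0$ be a finite measure. If $|\lambda_1|\le\lambda$, then $\int_I|\hat\lambda_1|^2\le2\int_{-\ell}^\ell|\hat\lambda|^2$. Furthermore, $\int_I|e^{\pm\hat\lambda}|\le2\int_{-\ell}^{\ell}|e^{\hat\lambda}|$.
\end{lemma}

\begin{proof}
Let $t_0$ be the midpoint of $I$ and $\Delta(t)=\max(0,1-|t|/\ell)$. Since $\hat\Delta\ge0$, expanding the squares shows that $\int\Delta(t)|\hat\lambda_1(t_0+t)|^2\dd t\le\int\Delta(t)|\hat\lambda(t)|^2\dd t$. This gives the first claim. The second is the first applied to $|\exp^*(\pm\lambda/2)|\le\exp^*(\lambda/2)$.
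\end{proof}

We also need a repulsion lemma, of a kind common in Hal\'asz's theory (compare \cite{ghs}).

\begin{lemma}\label{repel}
Let $\lambda\ge0$ be a finite measure and let $t_1,\dots,t_R$, $R\ge2$, be such that $\int(1-\cos(t_i-t_j)u)\dd\lambda(u)\ge L$ whenever $i\ne j$. Then, for some $j$,
\[
\int(1+\cos t_ju)\dd\lambda(u)\ge\left(1-\frac1R\right)\frac L2.
\]
\end{lemma}

\begin{proof}
The vectors $\xi_j(u)=1+e^{it_ju}$ of $L^2(\lambda)$ satisfy $\|\xi_j\|^2=2\int(1+\cos t_ju)\dd\lambda$ and
$2LR(R-1)\le\sum_{i,j}\|\xi_i-\xi_j\|^2\le2R\sum_j\|\xi_j\|^2$.
\end{proof}

Our last tool is a counterpart for mean values of $\zeta(\sigma)^3|\zeta(\sigma+it)|^4|\zeta(\sigma+2it)|\ge1$. The idea of combining a rotation of the variables with the Cauchy--Schwarz inequality comes from work of Regev and Stephens-Davidowitz on lattice Gaussians \cite{rs}, which Price \cite{price} carried over to random walks on abelian groups.

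\begin{proposition}\label{341}
Let $\lambda\ge0$ be a finite measure and $W=|e^{\hat\lambda}|$. If $A<B$ and $\ell=B-A$, then
\[
\left(\int_A^B\frac{\mathrm{d}t}{W(t)}\right)^4\le\left(\int_{-\ell}^{\ell}W(t)\dd t\right)^3\int_{2A}^{2B}W(t)\dd t.
\]
\end{proposition}

\begin{proof}
Put $K(v,w)=2\int\cos vu\,\cos wu\dd\lambda(u)$, so that $W(v+w)W(v-w)=e^{K(v,w)}$. For bounded intervals $I,J$ and $j\ge0$,
\[
\iint_{I\times J}K^j=2^j\int f_{I,j}f_{J,j}\dd\lambda^{\otimes j},\qquad f_{I,j}(u_1,\dots,u_j)=\int_I\prod_{i=1}^j\cos vu_i\dd v.
\]
Multiply by $(-1)^j/j!$ and sum over $j$. The Cauchy--Schwarz inequality, applied to the integrals and then to the sum, gives
\[
\left(\iint_{I\times J}e^{-K}\right)^2\le\iint_{I\times I}e^K\ \iint_{J\times J}e^K.
\]
Take $I=[A,B]$ and $J=[-\ell/2,\ell/2]$, and substitute $(t,t')=(v+w,v-w)$ in all three integrals. The image of $I\times J$ contains $I\times I$. The image of $I\times I$ lies in $[2A,2B]\times[-\ell,\ell]$, and that of $J\times J$ lies in $[-\ell,\ell]^2$. The Jacobians cancel and the result follows.
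\end{proof}

\section{The Landau relations and positive density}\label{sec3}

As in Daboussi's proof of the PNT \cite{daboussi}, we separate the small prime factors from the large ones. We do so with an exponential weight. For $0<\sigma\le1$ let
\[
\nn_\sigma=e^{-\sigma u}\nn,\qquad \mm_\sigma=e^{-\sigma u}\mm,\qquad \rr_\sigma=\exp^*\big((1-e^{-\sigma u})\nu\big)\ge0.
\]
The first two measures are finite and equal $\exp^*(\pm e^{-\sigma u}\nu)$. Hence $\nn=\nn_\sigma*\rr_\sigma$ and $\rr_\sigma=\nn*\mm_\sigma$. Also, $\mm$ is the convolution of $\mm_\sigma$ with a measure dominated by $\rr_\sigma$. Therefore
\begin{equation}\label{split}
|\mm*f|\le|\mm_\sigma*f|*\rr_\sigma
\end{equation}
for every bounded Borel function $f$ supported in $[0,\infty)$.

\begin{proof}[Proof of Theorem \ref{th3}]
Fix $\Phi\in C^\infty(\mathbb{R})$ with $\Phi=0$ on $(-\infty,1]$ and $\Phi=1$ on $[2,\infty)$. The function $\Psi(u)=\Phi(u)-\Phi(u/2)$ is supported in $[1,4]$. For $L\ge1$ write $\Phi_L(u)=\Phi(u/L)$ and $\Psi_L(u)=\Psi(u/L)$. We claim that
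\begin{equation}\label{low}
\sup_y|(\mm*\Psi_L)(y)|\ll1/L.
\end{equation}

Let $\sigma=1/L$. The hypothesis gives $\nn(J)\ll|J|$ for intervals of length $|J|\ge1$, and $\nn_\sigma([0,L])\ge e^{-1}\nn([0,L])\gg L$. If $|J|=L$, then $\rr_\sigma(J)\,\nn_\sigma([0,L])\le\nn(J+[0,L])\ll L$, and so $\rr_\sigma(J)\ll1$.

The function $\mm_\sigma*\Psi_L$ vanishes for $y<0$ and has Laplace transform $z\mapsto LF(z+\sigma)\LL\Psi(Lz)$ on $\Re z>-\sigma$. Inverting on $\Re z=-\sigma/2$, we get
\[
(\mm_\sigma*\Psi_L)(y)=\frac1{2\pi}\int_{-\infty}^\infty F\big(\sigma(\tfrac12+i\tau)\big)\,\LL\Psi(-\tfrac12+i\tau)\,e^{(-1/2+i\tau)\sigma y}\dd\tau\ll\sigma e^{-\sigma y/2}.
\]
Indeed, the first factor is $O(\sigma(1+\tau^2))$ by Lemma \ref{basic} and the second decreases rapidly. Now \eqref{low} follows from \eqref{split} on summing over intervals of length $L$.

Since $\Phi_L=\sum_{j\ge0}\Psi_{2^jL}$, a locally finite sum, we also have $\mm*\Phi_L\ll1/L$. Let $G(y)=e^{-y}M(e^y)$. Then $\mm=G+G'$ in the sense of distributions, whence
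\[
m(e^y)-(\mm*\Phi_L)(y)=G(y)+\int_0^{2L}G(y-u)\big(1-\Phi_L(u)-\Phi_L'(u)\big)\dd u.
\]
Thus, uniformly in $y$ and $L\ge1$,
\[
m(e^y)\ll\frac1L+L\sup_{y-2L\le u\le y}|G(u)|.
\]
As $|M|\le N$, the choice $L=1$ shows that $m$ is bounded. If $G(y)\to0$, we let first $y$ and then $L$ tend to infinity and obtain \eqref{smallm}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
By Theorem \ref{th3} it suffices to prove \eqref{bigM}. We begin with the mean square estimate
\begin{equation}\label{ms}
\int_{-\infty}^\infty\frac{|F(\sigma+it)|^2}{1+t^2}\dd t=o(1/\sigma),\qquad\sigma\to0^+.
\end{equation}
Since $E(y)\to0$, Plancherel's theorem gives $\int|\EE(\sigma+it)|^2\dd t=o(1/\sigma)$. Fix $B>1$. By \eqref{ZE},
\[
\int_{-B}^B|Z(\sigma+it)|^2\dd t\ll_B\frac1\sigma,\qquad\int_{2\sqrt\sigma}^{2B}|Z(\sigma+it)|^2\dd t=o(1/\sigma).
\]
Proposition \ref{341}, with $\lambda=2e^{-\sigma u}\nu$, now shows that the range $\sqrt\sigma\le|t|\le B$ contributes $o(1/\sigma)$ to \eqref{ms}. For $|t|\le\sqrt\sigma$ we have $F(s)\ll1$ by Lemma \ref{basic}. By Lemma \ref{major}, the integral of $|F|^2$ over any unit interval is $O(1/\sigma)$, so the range $|t|>B$ contributes $O(1/(B\sigma))$. Since $B$ is arbitrary, \eqref{ms} follows.

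Let $g_\sigma=\mm_\sigma*\omega$, with Laplace transform $F(z+\sigma)/(z+1)$. By the Cauchy--Schwarz inequality, Plancherel's theorem on $\Re z=-\sigma/2$, and \eqref{ms},
\begin{equation}\label{gL1}
\|g_\sigma\|_{L^1}\le\sigma^{-1/2}\left(\int_0^\infty g_\sigma(y)^2e^{\sigma y}\dd y\right)^{1/2}=o(1/\sigma).
\end{equation}

Now keep $\sigma$ fixed and let $h>0$. By \eqref{dens}, the quantity $\nn((y,y+h])$ is bounded and tends to $ah$ as $y\to\infty$. The finite measure $\mm_\sigma$ has total mass $F(\sigma)$. By dominated convergence, $\rr_\sigma((y,y+h])$ is therefore bounded and tends to $aF(\sigma)h$. The function $g_\sigma$ has finite total variation $\operatorname{Var}g_\sigma$, because $\omega$ does. Hence \eqref{split} yields
\[
\limsup_{y\to\infty}\frac{|M(e^y)|}{e^y}\le aF(\sigma)\,h\sum_{j\ge0}\sup_{[jh,(j+1)h)}|g_\sigma|\le aF(\sigma)\big(\|g_\sigma\|_{L^1}+h\operatorname{Var}g_\sigma\big).
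\]
Let $h\to0$ and then $\sigma\to0$. Since $F(\sigma)\ll\sigma$, the right side tends to $0$ by \eqref{gL1}.
\end{proof}

\section{Remainders in the Landau relations}\label{sec4}

This section proves Theorem \ref{th2}(i). We start with the extremal problem.

\begin{lemma}\label{lemk}
The function $\kappa$ is continuous on $(0,1]$ and satisfies \eqref{kbounds}.
\end{lemma}

\begin{proof}
An increase of $\gamma$ can be compensated by the same increase of $b$, so $0\le\kappa(\gamma')-\kappa(\gamma)\le\gamma'-\gamma$ for $\gamma<\gamma'$. For any admissible pair, $2\hat\rho(1)^2-1\le\hat\rho(2)\le1-\gamma+b$. Hence $|\hat\rho(1)|\le\sqrt{1-\gamma/2}+b$, which gives the lower bound. For the upper bounds take $b=0$. Let $\rho$ be either $(1-\gamma)\delta_\pi+\gamma(1-\cos\theta)\dd\theta/2\pi$, or the periodized Gaussian with $\hat\rho(k)=(-1)^k(1-\gamma)^{k^2/4}$.
\end{proof}

By continuity, the case $\gamma=1$ of Theorem \ref{th2}(i) follows from the others. For the rest of the section we assume \eqref{rem} with $0<\gamma<1$ and write $\kappa=\kappa(\gamma)$. For $0<\sigma\le1$ we have $\EE(s)\ll\sigma^{\gamma-1}$, so that
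\begin{equation}\label{Zasy}
Z(s)=\frac as+O\big((1+|t|)\sigma^{\gamma-1}\big).
\end{equation}
Consequently, there is $c_0\in(0,1]$ such that
\begin{equation}\label{near}
F(s)\ll|s|\qquad\mbox{for }0<\sigma\le1,\ |t|\le c_0\sigma^{1-\gamma}.
\end{equation}
(When $\sigma$ is bounded away from $0$, this is contained in Lemma \ref{basic}.)

We need three further lemmas. Part (a) of the first one is the mean value estimate that a Chebyshev bound would supply on unit intervals. Here we have it only on short intervals.

\begin{lemma}\label{means}
Let $0<\sigma\le1$.
\begin{itemize}
\item[(a)] If $I$ is an interval of length at most $\sigma^{1-\gamma}$, then $\int_I|P(\sigma+it)|^2\dd t\ll1/\sigma$.
\item[(b)] For all $T>0$ we have $\int_{-T}^T|F(\sigma+it)|\dd t\ll T\sigma^{-\eps}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We have $P=-FZ'$ and $Z'(s)=-a/s^2+\EE(s)+(s+1)\EE'(s)$. By \eqref{near},
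\[
P(s)\ll\frac1{|s|}+\sigma^{1-\gamma}|\EE'(s)|,\qquad|t|\le c_0\sigma^{1-\gamma}.
\]
Plancherel's theorem gives $\int|\EE'(\sigma+it)|^2\dd t\ll\sigma^{2\gamma-3}$. The integral of $|P|^2$ over $|t|\le c_0\sigma^{1-\gamma}$ is thus $O(1/\sigma)$. Cover $I$ by $O(1)$ intervals of length $c_0\sigma^{1-\gamma}$ and apply Lemma \ref{major}.

(b) Let $\sigma\le\beta\le1$ and let $I$ have length $\beta$. By Lemma \ref{basic}, $|Z(\beta+it)|$ has constant order of magnitude on $I$, and it has order $1/\beta$ on $[-\beta,\beta]$. Lemma \ref{major}, applied to $\nu_{\sigma,\beta}$, therefore gives
\begin{equation}\label{factor}
\int_I|Z(\sigma+it)|^{\pm1}\dd t\ll\int_I|Z(\beta+it)|^{\pm1}\dd t\ \int_{-\beta}^\beta|Z(\sigma+it)|\dd t.
\end{equation}
Put $J(\sigma)=\int_{-1}^1|Z(\sigma+it)|\dd t$ and take $\beta=\sigma^{1-\gamma}$. The last integral in \eqref{factor} is then $O(\log(2/\sigma))$ by \eqref{Zasy}. Covering $[-1,1]$ by subintervals of length $\beta$ with overlap at most two, we find
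\[
J(\sigma)\ll J(\sigma^{1-\gamma})\log(2/\sigma).
\]
So the finite number $\vartheta=\limsup_{\sigma\to0}\log J(\sigma)/\log(1/\sigma)$ satisfies $\vartheta\le(1-\gamma)\vartheta$. Hence $\vartheta\le0$, that is, $J(\sigma)\ll\sigma^{-\eps}$.

For $T\ge1$ the claim now follows from Lemma \ref{major}. For $\sigma\le T\le1$, the estimate \eqref{factor} with $\beta=T$ bounds the integral by $O(T^2J(\sigma))$. For $T<\sigma$ the integrand is $O(\sigma)$.
\end{proof}

The number $\kappa$ enters through a pointwise bound.

\begin{lemma}\label{point}
For $0<\sigma\le1$ and $|t|\ge\sigma$ we have $F(\sigma+it)\ll|t|\,\sigma^{\kappa-1-\eps}$.
\end{lemma}

\begin{proof}
Suppose that this fails for some $\eps>0$. Then there is a sequence of pairs $(\sigma,t)$, with $t\ge\sigma$, along which $|F(\sigma+it)|/(t\sigma^{\kappa-1-\eps})\to\infty$. Since $F(s)\ll1/\sigma$, we must have $\sigma\to0$ and $t\ll1/\sigma$. Passing to a subsequence, we may assume that $\max(1,t)=\sigma^{-b+o(1)}$ with $b\ge0$.

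Let $\beta=\min(1,t)$. Take the image of $\nu_{\sigma,\beta}$ under $u\mapsto tu\bmod2\pi$, add the uniform measure of total mass $\log Z(\beta)$, and divide by $\log Z(\sigma)$. By \eqref{ratio}, this produces a probability measure $\rho_{\sigma,t}$. Moreover, for fixed $k\ge1$,
\[
\hat\rho_{\sigma,t}(k)=\frac{\log|Z(\sigma+ikt)/Z(\beta+ikt)|}{\log Z(\sigma)}=\frac{\log(\beta|Z(\sigma+ikt)|)}{\log(1/\sigma)}+o(1),
\]
where we used Lemma \ref{basic}. Let $\rho$ be a weak limit point of these measures.

By \eqref{Zasy}, $\beta|Z(\sigma+ikt)|\ll_k\max(1,t)\sigma^{\gamma-1}$. Hence $\hat\rho(k)\le1-\gamma+b$ for all $k\ge1$. On the other hand, our assumption gives $\beta|Z(\sigma+it)|\ll\sigma^{1-\kappa+\eps}/\max(1,t)$, so that $1+\hat\rho(1)+b\le\kappa-\eps$. This contradicts \eqref{kappa}.
\end{proof}

The remaining difficulty is that many frequencies might contribute to $m$ at once. The next lemma says that, up to an acceptable error, a sum over well-spaced frequencies is hardly larger than its largest term.

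\begin{lemma}\label{large}
Let $0<\sigma\le1$ and $\sigma\le\delta\le\sigma^{1-\gamma}$. Let $\mathcal T\subset[-T,T]$ be a non-empty set whose points are at least $\delta$ apart. Then
\[
\sum_{t\in\mathcal T}|F(\sigma+it)|\ll\sigma^{-\eps}\left(\max_{t\in\mathcal T}|F(\sigma+it)|+\frac{T}{\sqrt{\sigma\delta}}\right).
\]
\end{lemma}

\begin{proof}
Since $\sigma\ll|F(s)|\ll1/\sigma$, we may assume, at the cost of a factor $O(\log(2/\sigma))$, that $V\le|F(\sigma+it)|\le2V$ on $\mathcal T$. Let $R=2+\lceil\log(1/\sigma)\rceil$. List the points in increasing order and cut the list into blocks of $R$ consecutive points. Fewer than $R$ points are left over, and they contribute $O(RV)$. The intervals spanned by the blocks are disjoint.

Consider a block spanning an interval $I$ of length $\ell\ge\delta$. Let $\beta$ be the smallest number of the form $2^{-j}$ that is at least $\min(1,\ell)$. Then $\sigma\le\beta\le1$. If $\tau$ is the difference of two distinct points of the block, then $\delta\le|\tau|\le\ell$, and $|Z(\beta+i\tau)|\asymp Z(\beta)$ by Lemma \ref{basic}. Using \eqref{ratio}, \eqref{Zasy}, and $\sigma^{\gamma-1}\le1/\delta$, we get
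\[
\exp\left(-\int(1-\cos\tau u)\dd\nu_{\sigma,\beta}\right)=\frac{|Z(\sigma+i\tau)|}{Z(\sigma)}\,\frac{Z(\beta)}{|Z(\beta+i\tau)|}\le C(1+\ell)\frac\sigma\delta
\]
with a constant $C\ge1$. Write the right side as $e^{-L}$ and note that $L\le R$. By Lemma \ref{repel}, the block contains a point $t$ with
\[
\frac{|F(\sigma+it)|}{|F(\beta+it)|}\,\frac{Z(\beta)}{Z(\sigma)}=\exp\left(-\int(1+\cos tu)\dd\nu_{\sigma,\beta}\right)\le e^{(1-L)/2}.
\]
It follows that
\[
V\ll\frac{\beta\sqrt{1+\ell}\,|F(\beta+it)|}{\sqrt{\sigma\delta}}\ll\frac1{\sqrt{\sigma\delta}}\int_I|F(\beta+iv)|\dd v.
\]
In the last step we used that $\beta\sqrt{1+\ell}\ll\ell$ and that $|F(\beta+iv)|\asymp|F(\beta+it)|$ on $I$.

Each block contributes at most $2RV$ to the sum, and $\beta$ takes $O(\log(2/\sigma))$ values. By disjointness and Lemma \ref{means}(b), the blocks together contribute
\[
\ll\frac R{\sqrt{\sigma\delta}}\sum_\beta\int_{-T}^T|F(\beta+iv)|\dd v\ll\frac{T\sigma^{-\eps}}{\sqrt{\sigma\delta}}.\qedhere
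\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}(i)]
Let $Y$ be large, and put $\sigma=1/Y$ and $\delta=c_0\sigma^{1-\gamma}\ge\sigma$. We first show that
\begin{equation}\label{dyadic}
\int_T^{2T}|F'(\sigma+it)|\dd t\ll TY^{1-\kappa+\eps},\qquad T\ge\delta.
\end{equation}
As in the treatment of Hal\'asz's theorem by Granville, Harper, and Soundararajan \cite{ghs}, we bring in two factors supported on primes. Since $F'=PF$,
\[
|F'(\sigma+it)|\le|P(\sigma+it)|\left(|F(\delta+it)|+\int_\sigma^\delta|P(\alpha+it)F(\alpha+it)|\dd\alpha\right).
\]
Divide $[T,2T]$ into closed intervals $I$ with lengths between $\delta/2$ and $\delta$. For $\sigma\le\alpha\le\delta$ set $S(\alpha)=\sum_I\max_{t\in I}|F(\alpha+it)|$. Note that $\alpha\le\delta\le\alpha^{1-\gamma}$. Lemma \ref{means}(a) and the Cauchy--Schwarz inequality give
\[
\int_I|P(\sigma+it)|\dd t\ll\sqrt{\delta/\sigma},\qquad\int_I|P(\sigma+it)P(\alpha+it)|\dd t\ll\frac1{\sqrt{\sigma\alpha}}.
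\]
Hence
\[
\int_T^{2T}|F'(\sigma+it)|\dd t\ll(\log Y)\sup_{\sigma\le\alpha\le\delta}\sqrt{\alpha/\sigma}\,S(\alpha).
\]
The points at which the maxima in $S(\alpha)$ are attained can be distributed among three $\delta$-separated sets. By Lemmas \ref{large} and \ref{point}, applied with $\alpha$ in place of $\sigma$,
\[
\sqrt{\alpha/\sigma}\,S(\alpha)\ll TY^\eps\left(\frac{\alpha^{\kappa-1/2}}{\sqrt\sigma}+\frac1{\sqrt{\sigma\delta}}\right)\ll TY^\eps\big(Y^{1-\kappa}+Y^{1-\gamma/2}\big).
\]
Here we used $\kappa\le\gamma/2<1/2$, and the same inequality now yields \eqref{dyadic}. For the remaining frequencies, \eqref{near} and Lemma \ref{means}(a) give
\begin{equation}\label{centre}
\int_{-\delta}^\delta\frac{|F'(s)|}{|s|}\dd t\ll\int_{-\delta}^\delta|P(s)|\dd t\ll Y^{\gamma/2}\le Y^{1-\kappa}.
\end{equation}

The function $m_1(y)=\int_{[0,y]}u\dd\mm(u)$ has Laplace transform $-F'(s)/s$. With $h=1/Y$, we therefore have
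\[
\frac1h\int_Y^{Y+h}m_1(y)\dd y=-\frac1{2\pi}\int_{-\infty}^\infty\frac{F'(s)}s\,\frac{e^{hs}-1}{hs}\,e^{Ys}\dd t.
\]
The middle factor is $O(\min(1,Y/|t|))$ and $F'(s)\ll Y^2$, so the range $|t|>Y^3$ contributes $O(1)$. By \eqref{dyadic} and \eqref{centre}, the rest is $O(Y^{1-\kappa+\eps})$. The left side differs from $m_1(Y)$ by at most
\[
(Y+1)\,\nn((Y,Y+h])\ll Y(h+Y^{-\gamma})\ll Y^{1-\gamma}.
\]
Thus $m_1(Y)\ll Y^{1-\kappa+\eps}$. Since $m(x)\to0$ by Theorem \ref{th1}, integration by parts gives, for $\eps<\kappa$,
\[
m(e^Y)=\frac{m_1(Y)}Y-\int_Y^\infty\frac{m_1(y)}{y^2}\dd y\ll Y^{-\kappa+\eps}.
\]
The bound for $M$ follows from $M(x)=xm(x)-\int_1^xm(u)\dd u$.
\end{proof}

\section{Sharp Mertens relation and positive density}\label{sec5}

It is known that \eqref{mert} implies the PNT \cite[Prop.~2.1]{dz}. In view of Theorem \ref{th1}, the only arrow in Theorem \ref{th4} that remains to be proved is the following one.

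\begin{proposition}
The sharp Mertens relation implies positive density.
\end{proposition}

\begin{proof}
We use the Wiener--Ikehara theorem in this form (\cite{korevaar}, see also \cite[Thm.~4]{dv}): if $Z$ converges for $\sigma>0$ and $Z(s)-a/s$ has a distributional boundary value in $L^1_{loc}$ on $\sigma=0$, then $N(x)\sim ax$.

Let $X$ be the Laplace transform of the bounded function $\psi_1(e^y)-y=c+o(1)$, $y\ge0$, and let $U(s)=sZ(s)$. Then $P(s)=1/s+sX(s)$, that is,
\[
U'(s)=-sX(s)U(s).
\]
Fix $B\ge1$ and consider $|t|\le B$, $0<\sigma\le B+1$. Constants may now depend on $B$. We have $sX(s)=o(1/\sigma)$ uniformly as $\sigma\to0$, and horizontal integration gives $U(s)\ll\sigma^{-1/4}$. In the sector $|t|\le\sigma$ the function $sX(s)$ is bounded. Hence there is $a>0$ such that $U(s)=a+O(|s|)$ in this sector.

For $\sigma\le1$ the point $s+|t|$ belongs to the sector. Integrating $U'$ from $s$ to $s+|t|$ and dividing by $s$, we obtain
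\[
Z(s)-\frac as\ll1+\int_0^B\alpha^{-1/4}|X(s+\alpha)|\dd\alpha.
\]
By Plancherel's theorem, $t\mapsto X(\sigma+\alpha+it)$ has $L^2$ norm $O(\alpha^{-1/2})$. Minkowski's inequality then shows that $Z(s)-a/s$ stays bounded in $L^2[-B,B]$ as $\sigma\to0$. This analytic function is $O(\sigma^{-5/4})$, so it has a distributional boundary value. By weak compactness, that boundary value lies in $L^2_{loc}$.
\end{proof}

\section{Examples}\label{sec6}

We now prove Theorem \ref{th2}(ii), first building a continuous system and then discretizing it. Afterwards we complete the proof of Theorem \ref{th4}. Modulating the prime measure by a cosine polynomial goes back to Beurling \cite{beurling}. Frequencies that grow from one range to the next are used, for instance, in \cite{vindas}.

\begin{example}\label{ex1}
Let $q(\theta)=1+2\sum_{k=1}^Kc_k\cos k\theta\ge0$, $b>0$, and $0<\gamma'<2$ satisfy
\begin{equation}\label{data}
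|c_k|<1\quad\mbox{and}\quad c_k<1-\gamma'+b,\qquad1\le k\le K.
\end{equation}
We construct a system satisfying \eqref{mert}, and a sequence $\sigma_j\to0$, such that
\begin{equation}\label{goal}
N(x)=ax+O\left(\frac x{\log^{\gamma'}x}\right)\quad\mbox{and}\quad|Z(s_j)|=\sigma_j^{-c_1+o(1)},
\end{equation}
where $a>0$, $s_j=\sigma_j+it_j$, and $t_j=\sigma_j^{-b}$.

Let $\sigma_0=1$. The numbers $\sigma_j\le\sigma_{j-1}^j/2$ will be chosen recursively. Define
\[
\mathrm{d}\nu(u)=\sum_{j\ge1}q(t_ju)\,\frac{e^{-\sigma_ju}-e^{-\sigma_{j-1}u}}u\dd u.
\]
Then $0\le\nu\le(\max q)\nu_0$, where $\mathrm{d}\nu_0=(1-e^{-u})\dd u/u$. We can write $\nu=\nu_0+\sum_j\lambda_j$, where $\lambda_j$ is the $j$th summand with $q-1$ in place of $q$. By Frullani's integral,
\[
Z(s)=\frac{s+1}s\prod_{j\ge1}Q_j(s),\qquad Q_j(s)=e^{\LL\lambda_j(s)}=\prod_{0<|k|\le K}\left(\frac{s-ikt_j+\sigma_{j-1}}{s-ikt_j+\sigma_j}\right)^{c_{|k|}}.
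\]
The function $Q_j$ is analytic off the segments $\{ikt_j-v:\sigma_j\le v\le\sigma_{j-1}\}$ and tends to $1$ at infinity.

Write $H*\exp^*(\lambda_j)=Q_j(0)H+E_j$. We invert the Laplace transform $Q_j(s)/s$, pick up the residue at $0$, and collapse the contour onto the segments. This is allowed since $|c_k|<1$. On each segment the factors belonging to the other segments are bounded. Hence, for $y\ge0$,
\[
E_j(y)\ll\frac1{t_j}\sum_{k=1}^K\int_{\sigma_j}^{\sigma_{j-1}}\left(\frac{\sigma_{j-1}-v}{v-\sigma_j}\right)^{c_k}e^{-vy}\dd v\ll_{\sigma_{j-1}}\sigma_j^b\,e^{-\sigma_jy}\sum_{k=1}^K(1+y)^{c_k-1}.
\]
Let $\|f\|=\sup_{y\ge0}(1+y)^{\gamma'}|f(y)|$. By \eqref{data}, $\|E_j\|\to0$ if $\sigma_j\to0$ while the earlier parameters stay fixed. In the same limit, $\log Q_j(s)\to0$ for each fixed $s$, and $\log Q_i(s_j)\to0$ for $i<j$.

The measure $B_{j-1}=\exp^*(\lambda_1+\dots+\lambda_{j-1})$ has finite absolute moments of all orders, and $\|E_j*B_{j-1}\|\le\|E_j\|\int(1+u)^{\gamma'}\dd|B_{j-1}|$. We can therefore choose $\sigma_j$ so small that each of the quantities
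\[
\|E_j*B_{j-1}\|,\qquad|\log Q_j(0)|,\qquad\sum_{1\le i<j}\big(|\log Q_j(s_i)|+|\log Q_i(s_j)|\big)
\]
is at most $2^{-j}$. Then $|Z(s_j)|\asymp|Q_j(s_j)|\asymp(\sigma_{j-1}/\sigma_j)^{c_1}$, which gives the second part of \eqref{goal}.

For the first part, let $a_j=\prod_{i\le j}Q_i(0)$, which tends to some $a>0$. We have
\[
H*B_j-a_jH=Q_j(0)\,(H*B_{j-1}-a_{j-1}H)+E_j*B_{j-1},
\]
so $\|H*B_j-a_jH\|$ is bounded in $j$. The series $\sum\lambda_j$ converges in total variation on bounded intervals, and $\exp^*(\nu_0)*\omega=H$. Thus $(H*B_j)(y)\to e^{-y}N(e^y)$ for each $y$, and \eqref{goal} follows. Finally,
\[
\psi_1(e^y)=y-1+e^{-y}+\sum_{j\ge1}\int_0^y(q(t_ju)-1)(e^{-\sigma_ju}-e^{-\sigma_{j-1}u})\dd u.
\]
The $j$th integral is $O(1/t_j)$ uniformly in $y$ and converges as $y\to\infty$. Since $\sum1/t_j<\infty$, the relation \eqref{mert} holds.
\end{example}

\begin{example}[Theorem \ref{th2}(ii)]\label{ex2}
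We may assume that $\kappa(\gamma)<\kappa'<1$. Take a pair $(\rho,b_0)$ admissible in \eqref{kappa} with $1+\hat\rho(1)+b_0<\kappa'$. We may take $\rho$ to be even. Its Fej\'er mean $q$, with $c_k=(1-k/(K+1))\hat\rho(k)$, is non-negative, and $|c_k|<1$, $c_k\le1-\gamma+b_0$. Choose $K$ large, then $b$ slightly larger than $b_0$, and then $\gamma'$ slightly larger than $\gamma$. In this way we secure \eqref{data} and
\begin{equation}\label{gap}
1+c_1+b<\kappa'.
\end{equation}

Let $\Pi$ belong to the system from Example \ref{ex1}. Following Diamond \cite{diamond}, we define generalized primes $\PP$ by $p_k=\min\{x:\Pi(x)=k\}$. Then $\Pi_\PP(x)=\Pi(x)+O(\sqrt x)$. For the measure $\eta=\nu_\PP-\nu$, integration by parts gives
\[
|\eta|([0,w])\ll\log w,\qquad\int_w^\infty u^le^{-su}\dd\eta(u)\ll_l(1+|s|)w^le^{-w/2}
\]
for $w\ge2$, $\sigma\ge0$, and $l=0,1,\dots$. In particular $\int_0^\infty u\dd\eta$ converges, so $\PP$ satisfies \eqref{mert}. Also, $\LL\eta$ is analytic for $\sigma>-1/2$. Splitting the integrals at $w=4\log(|t|+3)$, we find for $0\le\sigma\le1$ that $\LL\eta(s)\ll\log w$ and $(\LL\eta)^{(l)}(s)\ll_lw^{l+1}$. Thus $D=e^{\LL\eta}=Z_\PP/Z$ satisfies
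\begin{equation}\label{Dbound}
D^{(l)}(s)\ll_l(1+|t|)^\eps,\qquad0\le\sigma\le1,\quad l\ge0.
\end{equation}

By \eqref{goal} and \eqref{Dbound}, we have $|F_\PP(s_j)|\ge\sigma_j^{c_1+o(1)}$. A bound $M_\PP(x)\ll x\log^{-\kappa'}x$ would give
\[
F_\PP(s_j)\ll|s_j+1|\,\sigma_j^{\kappa'-1}\ll\sigma_j^{\kappa'-1-b},
\]
in contradiction with \eqref{gap}. By partial summation, $m_\PP(x)\ll\log^{-\kappa'}x$ is impossible as well.

It remains to verify \eqref{rem} for $\PP$. Put $A(y)=e^{-y}N(e^y)$ and $A_\PP(y)=e^{-y}N_\PP(e^y)$. Let $\varphi$ be a smooth probability density supported in $[0,1]$. For large $Y$ let $h=1/Y$, $\varphi_h(u)=h^{-1}\varphi(u/h)$, and $f=\exp^*(\eta)*\varphi_h$. Then $A_\PP*\varphi_h=A*f$.

The Laplace transform of $f$ is $D(s)\LL\varphi(hs)$. By \eqref{Dbound} we may invert it on the imaginary axis and integrate by parts $l$ times, which gives $f(u)\ll_lY^2u^{-l}$ for $u>0$. Hence $\int f=D(0)>0$ and
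\[
\int_{Y^\eps}^\infty|f(u)|\dd u\ll Y^{-2},\qquad\int_0^{Y^\eps}|f(u)|\dd u\le\exp\big(|\eta|([0,Y^\eps])\big)\le Y^{C\eps},
\]
with $C$ independent of $\eps$. If $\eps$ is small enough, \eqref{goal} now yields $(A*f)(y)=aD(0)+O(Y^{-\gamma})$ for $Y\le y\le Y+h$. As $N_\PP$ is non-decreasing,
\[
e^{-h}(A_\PP*\varphi_h)(Y)\le A_\PP(Y)\le e^h(A_\PP*\varphi_h)(Y+h).
\]
Therefore $A_\PP(Y)=aD(0)+O(Y^{-\gamma})$, and Theorem \ref{th2} is proved.
\end{example}

\begin{example}[Theorem \ref{th4}]
Given the implications already established, four counterexamples exclude all the others.
\begin{itemize}
\item[(i)] The system of Vindas \cite{vindas} satisfies the PNT but not \eqref{bigM}.
\item[(ii)] The system of Diamond \cite{diamond} satisfies \eqref{dens} but not the PNT.
\item[(iii)] For the squares of the rational primes, $M(x)\ll\sqrt x$ while $m(x)\to6/\pi^2$. So \eqref{bigM} does not imply \eqref{smallm} (compare \cite{dzbook}).
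\item[(iv)] If each rational prime is taken twice, then $N(x)\sim x\log x$, whereas the classical zero-free region gives $m(x)=\sum_{de\le x}\mu(d)\mu(e)/(de)=o(1)$. So \eqref{smallm} does not imply \eqref{dens}.
\end{itemize}
\end{example}

\begin{remark}
Example \ref{ex1} also solves the other problem left open in \cite{dv}. It asks for a system with \eqref{mert} for which \eqref{L1} and $N(x)=ax+o(x/\log x)$ both fail, although $E*K_0$ is integrable and $o(1/y)$ for a suitable kernel $K_0$ with $\hat K_0(0)\neq0$. Take $q=1+\cos\theta$, $b=1/4$, and $\gamma'=1/2$. Then $|Z(s_j)|=\sigma_j^{-1/2+o(1)}$, whereas either condition on $N$ would give $Z(s_j)\ll\sigma_j^{-1/4}\log(1/\sigma_j)$ by \eqref{ZE}. On the other hand, $\log Q_j(s)\ll1/t_j$ on $|s|<1/2$, so $\EE(s)=(\prod_jQ_j(s)-a)/s$ is analytic on that disc. Hence $E*K_0$ is a Schwartz function whenever $\hat K_0\in C_c^\infty(-1/2,1/2)$.
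\end{remark}

\begin{remark}
Our method does not decide whether the $\eps$ in Theorem \ref{th2}(i) can be removed, and we have not treated the optimal exponent for $\gamma>1$. It would also be interesting to know whether the fourth root law persists for remainders that decay more slowly than every power of $\log x$. For instance, does $N(x)=ax+O(x/\log\log x)$ imply $m(x)\ll(\log\log x)^{-1/4}$?
\end{remark}

\end{document}
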